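\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Simpler Proof of the Characterization of Maximally Auditable Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An allocation mechanism is maximally auditable if two participants suffice to expose any departure from its outcome. Grigoryan and M\"oller characterize this property, problem by problem, for mechanisms that run Deferred Acceptance on modified priorities. We give a short, self-contained proof of their theorem at full strength. We also show that their second characterization, for hierarchical exchange mechanisms, is false as stated, and we prove a corrected version.
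\end{abstract}

\section{Introduction}

A family applying for a school seat sees its own application and its own offer, and little else. It therefore has few means of telling whether the district followed the announced rule. Districts do not always follow it, as an inspection of admissions in Chicago found \citep{schuler}. How many applicants' files must be opened to prove that something went wrong?

\citet{gm}, henceforth GM, turn this question into a measure. A group detects a wrong allocation if no reports by the other participants could account for what its members received. The \textbf{auditability index} is the group size needed to detect every wrong allocation, and a mechanism is \textbf{maximally auditable} if its worst-case index is two.

The main application is priority-based allocation. GM's Theorem 1 covers a class that includes Deferred Acceptance (DA), Immediate Acceptance, and the mechanisms of \citet{chen}. It says that the index at a problem is two exactly when every wrong allocation that is stable for the modified priorities is `sufficiently undesirable' for some pair. GM's proof has three parts. It excludes an index of one through a separate theorem on sequential clinching. It proves sufficiency by distinguishing three possible timings of proposals. It proves necessity by building two report profiles and following the rejections of DA on each.

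We prove the same statement (Theorem \ref{thm:da}) from one observation and one construction. Say that an individual \emph{covets} the objects she prefers to her own. The observation is that an allocation is sufficiently undesirable for a pair exactly when the two of them together covet every object. DA always leaves some object uncoveted, which gives sufficiency at once. For necessity, we take an object that the group does not covet and, if its holder is outside the group, make her a twin of a member. Optimality of DA then leaves at most two candidate outcomes, and the twin blocks the wrong one. We never trace a run of DA on the constructed problem. The same construction covers single individuals, so the clinching theorem is not needed either.

GM also state a characterization for house allocation: by their Theorem 2, a hierarchical exchange mechanism is maximally auditable if and only if it is a `vice ownership mechanism'. We give a counterexample with six individuals (Proposition \ref{prop:counter}) and determine the correct class (Theorem \ref{thm:ttc}). This part is independent of Theorem \ref{thm:da}.

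Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} sets out the model. Section \ref{sec:da} contains Theorem \ref{thm:da} and its entire proof. Section \ref{sec:ttc} treats house allocation, and Section \ref{sec:end} concludes. Theorem \ref{thm:ttc} is proved in the Appendix.

\section{Related Literature}
\label{sec:lit}

The model and the statement of Theorem \ref{thm:da} are due to GM, whose proof is the only earlier one we know of.\footnote{Statements and numbers attributed to GM refer to their text dated March 2024. The paper was also issued in February 2025 as CRC TR 224 Discussion Paper 652; we have not compared that text.} \citet{gmpp} apply the index to school choice. We retain two of GM's ideas: outsiders rank their assigned objects first, and a third individual is placed between the two members of a pair in priority. In the Appendix, Lemma \ref{lem:two} is a case of their Proposition 4. The deviations used in Lemma \ref{lem:late} and in Step 3 adapt ones from their case analysis.

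Explaining an observation by other participants' reports goes back to the innocent explanations of \citet{al}. \citet{moller} and \citet{sx} study such explanations in matching, for one observer at a time. The `simple explanations' of the latter paper also have each outsider request her assigned object.

The properties of DA that we need are classical \citep{gs}. The uncoveted object underlies the weak Pareto optimality of DA \citep{roth}, and it is called underdemanded by \citet{ty}. Our twin plays the role of an interrupter in the sense of \citet{kesten}, in a priority cycle of the kind studied by \citet{ergin}.

Hierarchical exchange was introduced by \citet{papai}, and we use the formulation of \citet{pu}. Hierarchies built from blocks of at most two individuals appear in \citet{ekp}. Having at most two owners at a time is connected to obvious strategy-proofness \citep{troyan,mr}.

\section{A Model of Auditability}
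\label{sec:model}

There are $N\geq2$ individuals and $N$ objects. An allocation $\omega$ is a bijection from individuals to objects. A problem $\theta$ is a feasible profile of reports, and a mechanism $\varphi$ selects an allocation $\varphi(\theta)$ for each problem. Any other allocation is a \textbf{deviation} at $\theta$.

Fix $\theta$, an allocation $\omega$, and a nonempty group $I$ of individuals. An \textbf{explanation} of $\omega$ for $I$ is a problem $\theta'$ such that
\[
\theta'_i=\theta_i\quad\text{and}\quad\varphi(\theta')(i)=\omega(i)\qquad\text{for all }i\in I.
\]
The group \textbf{detects} $\omega$ if it has no explanation. An explanation for a group also serves each of its subgroups.

\begin{definition}
The auditability index $\#\varphi^\theta$ is the least $n$ such that each deviation at $\theta$ is detected by some group of at most $n$ individuals. The worst-case index is $\#\varphi=\max_\theta\#\varphi^\theta$.
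\end{definition}

\section{Priority-Based Allocation}
\label{sec:da}

Here a report $\theta_i=(P_i,r_i)$ consists of a strict ranking $P_i$ of the objects and a real score $r_{io}$ at each object $o$. A profile $\theta=(P,r)$ is feasible if no two individuals have equal scores at the same object.

\medskip
\textit{\textbf{Deferred Acceptance.} In each step, everybody applies to her best object among those that have not turned her down. Each object holds its highest-scoring applicant, if any, and rejects the others. The first step without a rejection determines the allocation $DA(P,r)$.}
\medskip

Let $\tau$ assign to each problem a profile of modified scores without ties. We say that $i$ \textbf{beats} $j$ at $o$ in problem $\theta$ if $\tau_{io}(\theta)>\tau_{jo}(\theta)$.

\begin{definition}
The mechanism $\varphi(\theta)=DA(P,\tau(\theta))$ is \textbf{DA-representable} if the following hold for all individuals $i,j$ and every object $o$.
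\begin{itemize}
\item \textbf{Independence of Irrelevant Alternatives.} Whether $i$ beats $j$ at $o$ depends only on the positions of $o$ in $P_i$ and $P_j$ and on whether $r_{io}>r_{jo}$.
\item \textbf{Monotonicity.} If $i$ beats $j$ at $o$, she still does in any problem where $o$ has a weakly better position for $i$ and a weakly worse one for $j$, provided that the inequality $r_{io}>r_{jo}$ is preserved if it held.
\item \textbf{Equal Treatment.} If $o$ has the same position in $P_i$ and $P_j$, and $r_{io}>r_{jo}$, then $i$ beats $j$ at $o$.
\end{itemize}
\end{definition}

Individual $i$ \textbf{covets} $o$ at $\omega$ if $o\mathrel{P_i}\omega(i)$, and a group covets $o$ if one of its members does. A pair \textbf{blocks} $\omega$ if one member covets the other's object and beats her there. An allocation that no pair blocks is \textbf{stable} at $(P,\tau(\theta))$.

An allocation is \textbf{sufficiently undesirable} for $i$ and $j$ if each covets the other's object and every remaining object is coveted by at least one of them. Nobody covets her own object, so this says precisely that \emph{$\{i,j\}$ covets every object}.

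\begin{theorem}[Grigoryan and M\"oller]
\label{thm:da}
Let $\varphi$ be DA-representable through $\tau$.
\begin{enumerate}
\item For each problem $\theta=(P,r)$, we have $\#\varphi^\theta=2$ if and only if every allocation other than $\varphi(\theta)$ that is stable at $(P,\tau(\theta))$, if there is any, is sufficiently undesirable for some pair.
\item We have $\#\varphi=2$ if and only if this condition holds at every problem.
\end{enumerate}
\end{theorem}

We use three standard facts about DA, proved here for completeness.

\begin{lemma}
\label{lem:da}
At any problem, (a) the outcome of $\varphi$ is stable, (b) everybody weakly prefers it to any stable allocation, and (c) it leaves some object coveted by nobody.
\end{lemma}

\begin{proof}
At the outcome, an individual covets exactly the objects that rejected her. Once an object has an applicant, it always holds one, and it replaces her only by someone who beats her. This gives (a).

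For (b), let $\omega$ be stable and consider the first step, if any, in which some $i$ is rejected by $\omega(i)$, say in favor of $j$. Since $\omega(j)$ has not rejected $j$ earlier, $j$ prefers $\omega(i)$ to $\omega(j)$. Then $\{i,j\}$ blocks $\omega$, a contradiction.

For (c), we may assume that some rejection occurs. In the last step with a rejection, some object has at least two applicants, so another has none. The latter never rejects anyone.
\end{proof}

The next lemma says exactly what a small group can detect.

\begin{lemma}
\label{lem:pair}
A group $I$ of one or two individuals detects $\omega$ at $\theta$ if and only if it is a blocking pair or it covets every object.
\end{lemma}

\begin{proof}
In an explanation, the members of $I$ covet the same objects as at $\omega$. By Independence, they also compare with each other in the same way. So by Lemma \ref{lem:da}(a) and (c), a group with an explanation neither blocks $\omega$ nor covets every object.

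Conversely, suppose that $I$ does not block $\omega$ and does not covet some object $z$. Choose $z$ in $\omega(I)$ if possible, and let $k$ be its holder. Define $\theta'$ by keeping the reports of $I$ and setting the others as follows.
\begin{itemize}
\item Each $l\notin I\cup\{k\}$ ranks $\omega(l)$ first and has the highest score there. By Equal Treatment she would beat a rival who also ranked $\omega(l)$ first, so by Monotonicity she beats everyone at $\omega(l)$.
\item If $k\notin I$, the choice of $z$ means that $I=\{i,j\}$, where $i$ and $j$ covet each other's objects. Make $k$ a \emph{twin} of $i$, with ranking $P_i$ and scores $r_{io}-\varepsilon$. Here $\varepsilon>0$ is so small that, at each $o$, no third individual's score is within $\varepsilon$ of $r_{io}$.
\end{itemize}
When there is a twin, the modified scores order these three individuals as
\begin{equation}
\label{eq:twin}
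i\succ k\succ j\ \text{ at }\omega(i),\qquad j\succ i\succ k\ \text{ at }\omega(j).
\end{equation}
Indeed, each of $i,j$ beats the other at her own object because they do not block, and $i$ beats $k$ by Equal Treatment. Replacing $-\varepsilon$ by $+\varepsilon$ would put $k$ above $i$, and hence above $j$, at $\omega(i)$. By Independence this replacement changes neither comparison with $j$, so $k$ beats $j$ there already.

The allocation $\omega$ is stable in the new problem. Each $l\notin I\cup\{k\}$ covets nothing and cannot be beaten at $\omega(l)$. The members of $I$ neither block together nor covet $z$. A twin loses to the holders of $\omega(i)$ and $\omega(j)$, by \eqref{eq:twin}.

By Lemma \ref{lem:da}(b), nobody is worse off at $\varphi(\theta')$ than at $\omega$. So each $l$ keeps $\omega(l)$, and then $k$ keeps $z$, which $I$ does not covet. If $k\in I$, at most one individual remains, and $\varphi(\theta')=\omega$. If $k\notin I$, the only alternative to $\omega$ is that $i$ and $j$ exchange objects. But $k$, who shares $i$'s ranking, prefers $\omega(i)$ to $z$, and she beats $j$ at $\omega(i)$. The alternative is therefore unstable, and again $\varphi(\theta')=\omega$. Thus $\theta'$ is an explanation.
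\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:da}]
A single individual does not covet her own object, so by Lemma \ref{lem:pair} she detects nothing. Deviations exist because $N\geq2$, so $\#\varphi^\theta\geq2$ for every $\theta$. By the same lemma, a deviation is detected by some pair if and only if it is unstable or sufficiently undesirable for some pair. This proves part 1. Taking the maximum over $\theta$ gives part 2.
\end{proof}

\section{House Allocation}
\label{sec:ttc}

Now a report is just a strict ranking of the objects, and all profiles are feasible. Like GM, we assume $N\geq6$.

A suballocation $\sigma$ is a partial matching, viewed as a set of individual--object pairs, and its size is the number of pairs. An ownership structure $c$ names, at each $\sigma$, an unmatched owner for every unmatched object. It is required to be \textbf{consistent}: if $i$ owns $o$ at $\sigma$, she owns it at every $\sigma'\supseteq\sigma$ that leaves both unmatched.\footnote{This is the condition of \citet{pu}, which GM cite and use. Their printed sentence runs from the larger suballocation to the smaller, evidently a misprint.} The owners at the empty suballocation are the \emph{initial} owners.

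\medskip
\textit{\textbf{Top Trading Cycles.} Begin with the empty suballocation. In each step, unmatched individuals point to their best unmatched objects, and these objects point to their owners. Choose a cycle, and match its members to the objects they point to.}
\medskip

By consistency a cycle survives the execution of any other, so all runs give the same outcome $\varphi^c(\theta)$. The mechanisms $\varphi^c$ are the hierarchical exchange mechanisms. We call an executed cycle a \emph{trade}. In a one-person trade, an owner \emph{takes} one of her objects. From now on, `suballocation' means an on-path one, that is, one produced by a sequence of trades.

GM's class is defined through levels. The level of an individual is one plus the least size of a suballocation at which she is an owner. Suppose there are two initial owners. Then the individuals of level two are \emph{vice owners}, and those of levels $3,\dots,N-2$ are \emph{regular owners}. A \emph{vice ownership mechanism} satisfies the five conditions of GM's Definition 5. Condition (3) concerns only levels $n\geq3$ that have two members, and condition (5) concerns only regular owners. The others are as follows.
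\begin{itemize}
\item[(1)] No level has more than two members.
\item[(2)] Ownership depends only on the sets of unmatched individuals and objects.
\item[(4)] Some initial owner is matched whenever all vice owners are. Further, suppose that at $\sigma$ a vice owner $i$ owns an object $o$ initially owned by $k$. Then $i$ owns $o$ at every $\sigma''$ that leaves both unmatched, with two exceptions. Either an initial owner owns $o$ at $\sigma''$, or another vice owner, unmatched at $\sigma''$, owns one of $k$'s initial objects at some $\sigma'$ that leaves $i$ unmatched and has $|\sigma'|\leq|\sigma|$.
\end{itemize}

\begin{proposition}
\label{prop:counter}
Some vice ownership mechanism has $\#\varphi^c>2$.
\end{proposition}

\begin{proof}
Let $N=6$, and let each object be owned by the first unmatched individual on its list:
\[
a_1,a_2,a_3:\quad 1,3,2,4,5,6;\qquad\qquad b_1,b_2,b_3:\quad 2,4,1,3,5,6.
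\]
Individuals $1,\dots,6$ have levels $1,1,2,2,5,6$. So (1) and (2) hold, and (3) and (5) are vacuous. The first part of (4) holds because $3$ follows $1$ on every list. For the second part, suppose that neither $i$ nor an initial owner owns $o$ at $\sigma''$. Then the other vice owner does, so she comes directly after $k$ on the list of $o$. The second exception applies, with $\sigma'$ obtained by letting $k$ take one of her initial objects.

Let $\omega$ give $b_1,a_1,b_2,b_3,a_2,a_3$ to $1,\dots,6$, in this order. Suppose that $4$ ranks $b_2$ first and $b_3$ second, and that everybody else ranks her $\omega$-object first. Then $1$ and $2$ trade, after which $4$ takes $b_2$. So $\omega$ is a deviation.

A pair without $4$ explains $\omega$ by supposing that $4$ ranked $b_3$ first. For a pair $\{4,k\}$, let the run begin as follows.
\begin{itemize}
\item If $k\in\{1,5,6\}$, individual $2$ takes $b_2$.
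\item If $k=2$, a trade gives $b_2$ to $1$ and $a_1$ to $2$.
\item If $k=3$, individual $1$ takes $a_1$, and then a trade gives $a_2$ to $2$ and $b_2$ to $3$.
\end{itemize}
Extend these matches to an allocation that agrees with $\omega$ on $\{4,k\}$, and let each outsider rank her object in it first. Since $b_2$ leaves before $4$ does, this allocation is the outcome. Hence no pair detects $\omega$.
\end{proof}

The example has four individuals who can be owners before a second match is made. A maximally auditable mechanism turns out to have at most three.

\begin{definition}
\label{def:block}
We call $\varphi^c$ a \textbf{block mechanism} if it can be described as follows. The individuals are numbered $1,\dots,N$ and divided into consecutive blocks of size one or two, the first being $\{1,2\}$. Each object has a fixed priority order that lists earlier blocks first. At every suballocation, each unmatched object is owned by the first unmatched individual in its order, with two permitted exceptions.
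\begin{itemize}
\item[(E1)] If the suballocation is $\{(p,a)\}$, and $3$ comes third in the order of every object other than $a$, then any of the objects that $p$ leaves behind may be owned by $3$.
\item[(E2)] If the last block has two members and they are the two individuals still unmatched, ownership may be any function of the set of remaining objects.
\end{itemize}
\end{definition}

One member of a block may precede the other at every object. In particular, there may be a single initial owner.

\begin{theorem}
\label{thm:ttc}
A hierarchical exchange mechanism satisfies $\#\varphi^c=2$ if and only if it is a block mechanism.
\end{theorem}

The middle blocks and (E2) agree with GM's informal account of their class. The correction lies at the top of the hierarchy.

Most of the proof rests on one principle. Suppose that $i$ was entitled to $o$ but someone else received it. Unless her entitlement dates from the start or from the first match, she needs the recipient as her witness. The two can prove a deviation only if that recipient could never have obtained $o$ ahead of $i$ while $i$'s assigned object was still available. Applying this principle repeatedly forces the block structure.

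\section{Concluding Remarks}
\label{sec:end}

Under a DA-representable mechanism, a pair has exactly two kinds of evidence: a priority violation between its members, and the absence of any object that neither covets. GM's characterization follows directly from this fact. For hierarchical exchange, maximal auditability requires a fixed sequence of small blocks, with some freedom after the first match and before the last two. It would be useful to have equally explicit descriptions for groups of three or more.

\appendix

\section{Omitted Proofs}

We prove Theorem \ref{thm:ttc}, using the following elementary facts about trades.
\begin{itemize}
\item No object is matched before its owner. An object that $i$ covets at the outcome is matched strictly before $i$.
\item Every set of objects is the set matched by some suballocation: let the current owners take these objects one at a time.
\item If the individuals matched at $\sigma$ rank their $\sigma$-objects first, some run passes through $\sigma$, whatever the others report.
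\end{itemize}

\subsection{Proof of Theorem \ref{thm:ttc}: Necessity}

Assume $\#\varphi^c=2$. Given an allocation $\omega$, say that $i$ \emph{asks for} $o$ if she ranks $o$ first and $\omega(i)$ second. Anyone who does not ask ranks her $\omega$-object first. If nobody asks, the outcome is $\omega$. The outcome is also $\omega$ if only $i$ asks, for $o$, and some suballocation $\rho\subseteq\omega$ matches $o$ but not $i$. Indeed, a run passes through $\rho$, and afterwards everybody points to her $\omega$-object.

\begin{lemma}
\label{lem:two}
No suballocation has three or more owners.
\end{lemma}

\begin{proof}
Suppose distinct $i_1,i_2,i_3$ own $o_1,o_2,o_3$ at $\sigma$. Extend $\sigma$ to $\omega$ with $\omega(i_t)=o_t$, and let $i_1,i_2,i_3$ ask for $o_2,o_3,o_1$, respectively. They trade at $\sigma$, so $\omega$ is a deviation. Any pair omits one of them, say $i_3$. If she stops asking, then $i_3,i_2,i_1$ take their own objects in turn and the outcome is $\omega$. So no pair detects $\omega$.
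\end{proof}

The owner of $o$ at $\sigma$ is \emph{late} if she does not own $o$ at any suballocation of size at most one contained in $\sigma$.

\begin{lemma}
\label{lem:late}
Let $i$ be a late owner of $o$ at $\sigma$, and let individual $j$ and object $x$ be unmatched at $\sigma$. Then no suballocation gives $o$ to $j$ and leaves $i$ and $x$ unmatched.
\end{lemma}

\begin{proof}
Suppose $\sigma'$ does. Extend $\sigma$ to $\omega$ with $\omega(j)=o$ and $\omega(i)=x$, and let $i$ ask for $o$. She takes $o$ at $\sigma$, so $\omega$ is a deviation. A pair without $i$ explains it by supposing that she did not ask.

For a pair $\{i,k\}$, it suffices to find a suballocation $\rho$ that matches $o$, leaves $i$ and $x$ unmatched, and either contains $(k,\omega(k))$ or leaves both $k$ and $\omega(k)$ unmatched. Such a $\rho$ extends to an allocation agreeing with $\omega$ on $\{i,k\}$, which is the outcome when the outsiders rank their objects in it first.

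Let $p$ be the initial owner of $o$. Since $i$ is late, $p\neq i$, so $p$ is matched at $\sigma$, say to $y$.
\begin{itemize}
\item If $k=j$, use $\rho=\sigma'$.
\item If $k\notin\{j,p\}$, use $\rho=\{(p,o)\}$.
\item If $k=p$, use $\rho=\{(p,y),(h,o)\}$, with $h$ chosen as follows. If $p$ initially owns $y$, let $h$ be the owner of $o$ at $\{(p,y)\}$; then $h\neq i$ because $i$ is late. Otherwise let $h$ be the initial owner of $y$, who trades with $p$; then $h\neq i$ because $h$ is matched at $\sigma$.
\end{itemize}
So no pair detects $\omega$, a contradiction.
\end{proof}

The lemma has the following consequence.
\begin{itemize}
\item[$(*)$] Let $h$ be a late owner of $o$ at $\sigma$, where $|\sigma|=2$. Let $\sigma_1$ have size at most one and leave $h$ and $o$ unmatched. If an owner $j$ at $\sigma_1$ is unmatched at $\sigma$, then $h=j$ or $h$ owns $o$ at $\sigma_1$.
\end{itemize}
Otherwise $j$ can obtain $o$ at $\sigma_1$, alone or by trading with its owner, while $h$ stays unmatched. The resulting suballocation and $\sigma$ together match at most five objects. As $N\geq6$, this contradicts Lemma \ref{lem:late}.

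Let $E$ be the set of individuals who are owners at some suballocation of size at most one. Clearly $|E|\geq2$.

\paragraph{Step 1: $|E|\leq3$.}
Suppose there are two initial owners, and let $\sigma$ result from a trade between them. All owners at $\sigma$ are late. Let $v,w\in E$ be non-initial owners, at suballocations $\sigma_v,\sigma_w$ of size one. Choose $o$ unmatched at $\sigma$, $\sigma_v$ and $\sigma_w$, and let $h$ own it at $\sigma$. By $(*)$, $h$ is an owner at $\sigma_v$. By Lemma \ref{lem:two}, the owners there are $v$ and the remaining initial owner, so $h=v$. Likewise $h=w$. Hence $v=w$.

Suppose instead that there is a single initial owner $p$, and write $[a]=\{(p,a)\}$. Fix $a$. By Lemma \ref{lem:two}, some $j$ owns a set $A$ of at least three objects at $[a]$. Assume that $E$ has two members $k,l$ besides $p$ and $j$, who are owners at $[b]$ and $[d]$, respectively. Pick $o\in A\setminus\{b,d\}$, let $j$ take another object of $A$ at $[a]$, and let $h$ be the new, late, owner of $o$. By symmetry assume $h\neq k$. By $(*)$, the two owners at $[b]$ are $h$ and $k$.

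These two share at least five objects, and $|A\setminus\{b\}|\geq2$. So some $o'\in A\setminus\{b\}$ is not the only object of its owner at $[b]$. Let that owner take another object. By $(*)$ with $\sigma_1=[a]$, the new owner of $o'$ is $j$. By $(*)$ with $\sigma_1=[b]$, she is the remaining member of $\{h,k\}$. This is a contradiction.

\paragraph{Step 2: the first blocks.}
Call a set of individuals \emph{closed} if it contains all owners for as long as one of its members is unmatched. Every run matches a closed set first. We find a closed set $S$ with $|S|\geq2$, and blocks and priorities on it, such that Definition \ref{def:block} holds at all sizes below $|S|$. Each object's order begins with its initial owner.

If $|E|=2$, take $S=E=\{1,2\}$. So let $|E|=3$. Each suballocation of size two matches two members of $E$. If the third always owns everything there, take $S=E$ with blocks $\{1,2\}$ and $\{3\}$, where $3$ is not an initial owner. Exception (E1) then covers size one.

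Otherwise someone outside $E$, whom we call $4$, owns an object $a$ at a suballocation of size two. Call the individuals matched there $1$ and $2$, and the other member of $E$ individual $3$. By $(*)$, individual $3$ is an owner at size at most one only when $a$ is matched. So every suballocation of size two that leaves $a$ matches $\{1,2\}$. At each of these, $4$ owns $a$. A different owner could take it, contrary to Lemma \ref{lem:late} and $N\geq6$.

Let $o\neq a$. Each member of $E$ is an owner at some suballocation of size at most one that leaves $o$. For $3$, it is one that matches $a$. For $1$ and $2$, it occurs on the way to a suballocation of size two that leaves $a$ and $o$. By $(*)$, therefore, nobody outside $E$ owns $o$ at size two. Thus Definition \ref{def:block} holds up to size two, with blocks $\{1,2\}$ and $\{3,4\}$, and with $4$ ahead of $3$ only at $a$.

A suballocation of size three now matches $\{1,2,4\}$ or $\{1,2,3\}$. In the first case $4$ took $a$, and $3$ keeps everything else. In the second, suppose that $l\neq4$ owns some $o$, and choose an unmatched $x\notin\{o,a\}$. At a suballocation of size two that leaves $a$, $o$ and $x$, individual $4$ can obtain $o$, by taking it if $o=a$ and by trading with $3$ otherwise. This leaves $l$ and $x$ unmatched, contrary to Lemma \ref{lem:late}. So $4$ owns everything, and we take $S=\{1,2,3,4\}$.

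\paragraph{Step 3: adding a block.}
Let $S$ be closed, with $2\leq n=|S|<N$. We enlarge it by one block, so that induction completes the proof. Since $E\subseteq S$, all owners from size $n$ on are late. If $n=N-1$, the remaining individual is the last block.

If two suballocations of size $n$ both leave the distinct objects $o$ and $x$, they give $o$ the same owner. Otherwise one of the two owners could take it, contrary to Lemma \ref{lem:late}. For $n=N-2$, this gives a last block obeying (E2).

Let $n\leq N-3$. Any three objects can be left together at size $n$. A suballocation leaving $o,x$ and one leaving $o,x'$ can thus both be compared with one leaving $o,x,x'$. So $o$ has a fixed owner $g(o)$ at size $n$, and by Lemma \ref{lem:two} the function $g$ takes at most two values. These values form the next block, with $g(o)$ first at $o$. If there is only one value, we are done. If there are two, $i$ and $j$, we must show that when one of them takes an object, the other owns all that remain.

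Suppose not: $j$ takes $z$ at some $\sigma$ of size $n$, and then $l\neq i$ owns $o$. By consistency $g(o)=j$. Let $x\neq o$ be another object that is still unmatched.

\textbf{Case 1:} $g(x)=j$. Choose $y$ with $g(y)=i$ and a suballocation of size $n$ that leaves $o,x,y$. There a trade gives $o$ to $i$ and $y$ to $j$. It leaves $l$ and $x$ unmatched, contrary to Lemma \ref{lem:late}.

\textbf{Case 2:} $g(x)=i$. Extend $\sigma$ to $\omega$ with $\omega(j)=z$, $\omega(l)=o$ and $\omega(i)=x$. Let $i$ ask for $o$ and $j$ ask for $x$. They trade at $\sigma$, so $\omega$ is a deviation. If $i$ stops asking, she takes $x$ at $\sigma$ and the outcome is $\omega$. If $j$ stops asking, she takes $z$, then $l$ takes $o$, and again the outcome is $\omega$. So the only pair that could detect $\omega$ is $\{i,j\}$. But the members of $S$ could have been matched to objects that include $o$ and exclude $x,z$. Then $i$ takes $x$ and $j$ takes $z$. Hence no pair detects $\omega$, a contradiction. \qed

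\subsection{Proof of Theorem \ref{thm:ttc}: Sufficiency}

Let $\varphi^c$ be a block mechanism. Each suballocation has at most two owners. When it has two, they precede all other unmatched individuals at every unmatched object.

\medskip
\textbf{Claim 1.} Suppose $i$ precedes $l$ at $o$, and $l$ receives $o$ in a trade that leaves $i$ unmatched. Then either $l=3$ and $i\in\{1,2\}$, or $\{i,l\}$ is the last block.

\begin{proof}
At that trade $l$ is an owner and $i$ does not own $o$. If ownership followed the priorities, $i$ would share $l$'s block and own $o$. So an exception is in force. Under (E2), $\{i,l\}$ is the last block. Under (E1), $l\in\{1,2,3\}$ and $3$ comes third at $o$, so $i\in\{1,2\}$. The other member of $\{1,2\}$ is already matched, so $l=3$.
\end{proof}

Fix $\theta$ and an allocation $\omega$ that no pair detects. We show that $\omega=\varphi^c(\theta)$.

\medskip
\textbf{Claim 2.} Let $\sigma\subseteq\omega$ be a nonempty suballocation. If an owner $i$ at $\sigma$ covets an unmatched object $o=\omega(l)$, then $l$ owns $o$ at $\sigma$.

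\begin{proof}
Suppose $l$ does not own $o$. In every explanation for a pair containing $i$, the object $o$ is matched strictly before $i$. So $i$ never owns $o$ in such a run.

First suppose that $\sigma=\{(p,a)\}$ and $i$ owns $o$ at $\sigma$. The initial owner of $o$ is not $i$, so by consistency it is $p$. In an explanation for $\{i,p\}$, individual $p$ takes her own object $a$. At that point $o$, and hence $i$, is still unmatched. By consistency $i$ now owns $o$, a contradiction.

Next suppose that $\{i,l\}$ is the last block, so that $i$ owns $o$ at $\sigma$. In an explanation for $\{i,l\}$, these two are left with the same two objects. So $i$ owns $o$ there too, a contradiction.

In all other cases $i$ precedes $l$ at $o$: either she owns $o$ by priority, or there are two owners and $l$ is not one of them. Claim 1, applied to an explanation for $\{i,l\}$, gives $l=3$ and $i\in\{1,2\}$. As both are unmatched at $\sigma$, its size is one, and they are its only possible owners. So $i$ owns $o$, which is the first case.
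\end{proof}

We now construct a run at $\theta$ that stays within $\omega$. A first cycle involves only individuals in $\{1,2\}$ and depends only on their reports. It is therefore also a first cycle in an explanation for $\{1,2\}$, and so it agrees with $\omega$.

Consider a later step, at $\sigma\subseteq\omega$. If no owner covets an unmatched object, every cycle agrees with $\omega$. Otherwise, by Claim 2, an owner $i$ covets $\omega(l)$, which the other owner $l$ owns. By the same claim, the only unmatched object that $l$ could covet is $\omega(i)$. But then each of $i,l$ would be matched strictly before the other in an explanation for $\{i,l\}$. So $l$ points to $\omega(l)$ and takes it. By induction $\varphi^c(\theta)=\omega$, and hence $\#\varphi^c\leq2$.

Finally, take any $\omega$ and let $3$ and $4$ ask for each other's objects. Then $\omega$ is a deviation, since neither can be matched before the other. Each of $3$ and $4$ alone explains it by supposing that the object she asks for was taken by its initial owner. Anyone else explains it by supposing that nobody asked. Hence $\#\varphi^c=2$. \qed

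\end{document}
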